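# Large deviations for Brownian surfaces and random quadrangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle in the Gromov–Hausdorff–Prokhorov topology for the Brownian sphere, and for the closed orientable Brownian surface of every genus $g$. Without the measure, the rate function is $\frac32(\text{length})^{4/3}$ on geodesic spaces with at most $g$ independent cycles, and is infinite elsewhere. We deduce this from a stronger discrete result: a large deviation principle for uniform quadrangulations of genus $g$ with $n$ faces, with explicit rate function, at every scale $n^{1/4}\ll r_n\ll n$ and at scale $n$.

## 1. Introduction

Fix $g\ge0$. Let $Q_n$ be a uniform rooted bipartite quadrangulation with $n$ faces of the closed orientable surface $\Sigma_g$ of genus $g$. Equip its vertex set with the graph distance $d_Q$ and the uniform probability measure.

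Let $\mathbb M$ be the space of compact metric spaces carrying a Borel probability measure, with the Gromov–Hausdorff–Prokhorov (GHP) topology. Write $a\cdot X$ for $X$ with distances multiplied by $a$. Then
$$\big(9/(8n)\big)^{1/4}\cdot Q_n\longrightarrow \mathbf B_g\quad\text{in distribution in }\mathbb M, \tag{1}$$
where $\mathbf B_g$ is the unit-area Brownian surface of genus $g$. The case of the Brownian sphere $\mathbf B_0$ is due to Le Gall [15] and Miermont [17]. The general statement is due to Bettinelli and Miermont [3, Theorem 1.1].

We determine which shapes these spaces can take when their distances are atypically large, and how unlikely each shape is.

### Previous results

- Le Gall [16] recently proved a large deviation principle (LDP) for the Brownian continuum random tree. The rate is $2(\text{length})^2$, or $2\int q^{-1}d\lambda$ for a tree whose mass has density $q$ with respect to the length measure $\lambda$. That paper does not consider maps or surfaces.
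- Serlet [19] proved an LDP for the Brownian snake. It controls distances to a distinguished point of $\mathbf B_0$, and gives the tail $\exp(-\Theta(x^{4/3}))$ of the diameter; see [18, §2.3]. It is not an LDP for the metric space.
- For planar quadrangulations, tail bounds for the radius and diameter were proved in [8] and [6]. Exact generating functions are known for the distances between two points [4] and three points [5].
- LDPs for a whole random metric are known for some models on a fixed Euclidean background, such as the directed landscape [9] and first-passage percolation [21].

To my knowledge, no LDP for $Q_n$ or $\mathbf B_g$ as a metric space was known, in any genus or at any scale.

### New results

For a compact geodesic space $X$, let $\lambda$ be its one-dimensional Hausdorff measure and let $L(X)=\lambda(X)$. Let $\mathbb G_g$ be the class of compact geodesic spaces $X$ such that

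- $L(X)<\infty$, and
- every finite connected graph topologically embedded in $X$ has cycle rank (first Betti number) at most $g$.

Thus $\mathbb G_0$ consists of the compact real trees of finite length. For a probability measure $\mu$ on $X\in\mathbb G_g$, write $q\,d\lambda$ for the absolutely continuous part of $\mu$.

**Theorem 1.** *As $\varepsilon\to0$, the spaces $\varepsilon\cdot\mathbf B_g$ satisfy an LDP in $\mathbb M$ with speed $\varepsilon^{-4/3}$ and good rate function*
$$(X,\mu)\longmapsto\begin{cases}\frac32\int_X q^{-1/3}\,d\lambda& \text{if }X\in\mathbb G_g,\\ \infty&\text{otherwise.}\end{cases}$$
*In the Gromov–Hausdorff topology, the rate function is $\frac32L(X)^{4/3}$ on $\mathbb G_g$ and $\infty$ elsewhere.*

For the discrete theorem, fix a sequence $r=r_n$ in one of two regimes, and define $\Lambda$ accordingly:
$$\begin{aligned}&\textbf{(M)}\quad r/n^{1/4}\to\infty,\ \ r/n\to0, &&\Lambda(\beta)=\beta^4/36;\\ &\textbf{(L)}\quad r=n, &&\Lambda(\beta)=\log\frac{(2+\cosh\beta)^2}{3(1+2\cosh\beta)}.\end{aligned}$$
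Put
$$v=v_n=(r^4/n)^{1/3},\qquad \Psi(y)=\sup_{\beta\in\mathbb R}\big(\beta y-\Lambda(\beta)\big),\qquad \phi(q)=\sup_{\beta\ge0}\big(\beta-q\Lambda(\beta)\big).$$
Then $\phi(q)=q\Psi(1/q)$ for $q>0$, and $\phi(0)=\infty$. In (M), $\Psi(y)=\frac14 3^{5/3}|y|^{4/3}$. In (L), $v=n$, the function $\Psi$ is finite exactly on $[-1,1]$, and $\Psi(1)=\log12$.

**Theorem 2.** *In both regimes, $X_n=r^{-1}\cdot Q_n$ satisfies an LDP in $\mathbb M$ with speed $v$ and good rate function*
$$J(X,\mu)=\begin{cases}\int_X\phi(q)\,d\lambda&\text{if }X\in\mathbb G_g,\\ \infty&\text{otherwise.}\end{cases}$$
*In the Gromov–Hausdorff topology, the rate function is $\Psi(L(X))$ on $\mathbb G_g$ and $\infty$ elsewhere.*

For $k\ge2$, let $\operatorname{sep}_k(X)=\max_{x_1,\dots,x_k\in X}\min_{i\ne j}d(x_i,x_j)$. In particular $\operatorname{sep}_2$ is the diameter.

**Corollary 3.** *Let $x>0$, with $kx/2<1$ in regime (L). Then*
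$$\log\mathbb P\big(\operatorname{sep}_k(Q_n)\ge xr\big)\sim-v\,\Psi(kx/2).$$
*Conditionally on this event, $X_n$ converges in probability to the star with $k$ arms of length $x/2$, with normalized length measure.*

*Likewise, $\log\mathbb P(\operatorname{sep}_k(\mathbf B_g)\ge x)\sim-\frac32(kx/2)^{4/3}$ as $x\to\infty$. Conditionally on that event, $x^{-1}\cdot\mathbf B_g$ converges in probability to the star with $k$ arms of length $1/2$, with normalized length measure.*

For $g=0$ and $k=2$, the Brownian tail is essentially Serlet's estimate, and I do not claim it as new.

### Method

The key idea comes from [16]. One proves a Schilder-type estimate for a contour function. Since a contour covers each piece of length twice, its energy can be converted into an integral against length measure of a function of the mass density.

We apply this idea to the label process of the quadrangulation. The contraction principle used in [16] is unavailable, because the label process does not determine the metric. We replace it by two arguments. First, every metric limit compatible with a label function has rate at most the energy of that function (Section 4). Second, an explicit construction attains this bound (Section 5).

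All counting estimates keep the exact power of $n$. This allows $v$ to diverge arbitrarily slowly, which is what yields Theorem 1.

## 2. Tools

The constants $c,C>0$ never depend on $n$. Note that $v\to\infty$ and $r=n^{1/4}v^{3/4}$, and that $v/n\to0$ in (M).

### The bijection

Let $\mathcal U_n$ be the set of rooted one-face maps of genus $g$ with $n$ edges, carrying integer vertex labels $\ell$ that vanish at the root vertex and differ by at most $1$ along each edge. Number the corners in contour order. Let $u_i$ be the vertex of corner $i$ and let $\ell_i=\ell(u_i)$, with indices modulo $2n$.

The Chapuy–Marcus–Schaeffer bijection [7] sends a uniform $U\in\mathcal U_n$, together with a sign used only for rooting, to $Q_n$ with a marked vertex $u_*$. We use the following facts; see [2, §§1–2].

The vertex set of the quadrangulation is $V(U)\cup\{u_*\}$. Its edges join each corner to its *successor*. This is the next corner in cyclic order whose label is smaller by one, or $u_*$ if the label is minimal. Moreover,
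$$d_Q(u_*,u)=\ell(u)-\min\ell+1. \tag{2}$$

Let $\mathcal C$ be the space of continuous functions on the circle $[0,1]/(0\sim1)$ that vanish at $0$, with the supremum norm. For $z\in\mathcal C$, put
$$d_z(s,t)=z(s)+z(t)-2\max\Big(\min_{[s,t]}z,\ \min_{[t,s]}z\Big),$$
where $[s,t]$ and $[t,s]$ are the two arcs between $s$ and $t$. Define $z_n\in\mathcal C$ by $z_n(i/2n)=\ell_i/r$ and linear interpolation. Then
$$r^{-1}d_Q(u_i,u_j)\le d_{z_n}(i/2n,\,j/2n)+2/r. \tag{3}$$
Finally, the asymptotic enumeration of quadrangulations [1, 7] gives
$$|\mathcal U_n|\asymp12^n\,n^{(5g-3)/2}. \tag{4}$$
We also write $z_n$ and $X_n$ for the objects associated with a deterministic element of $\mathcal U_n$.

### Walks and forests

Let $W$ be simple random walk, and let $S$ have steps uniform on $\{-1,0,1\}$. Put
$$M(\beta)=\tfrac13(1+2\cosh\beta),\qquad\gamma(\beta)=\tfrac12\log M(\beta).$$
Then $0\le\gamma(\beta)\le\beta^2/4$, and $\gamma(\beta)\sim\beta^2/6$ at $0$. In (L), $\Lambda=2\log\cosh\gamma$.

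In both regimes $\Lambda$ is therefore smooth, even and convex. It follows that $\Psi$ and $\phi$ are continuous and strictly convex where finite, and that $\phi$ is strictly decreasing where finite.

Let $I_W$ and $I_S$ be the Cramér transforms of the two walks. Near $0$ we have $I_W(x)\sim x^2/2$ and $I_S(x)\sim3x^2/4$. Exponential tilting and the local limit theorem give two standard estimates. Uniformly for $\beta$ in a bounded set, $m\ge0$ and $y\in\mathbb Z$,
$$e^{\beta y}\,\mathbb P(S_m=y)\le \frac{C\,M(\beta)^m}{\sqrt{1+m}},\qquad e^{\beta y}\,\mathbb P(W_m=y)\le \frac{C(\cosh\beta)^m}{\sqrt{1+m}}. \tag{5}$$
For fixed $\delta>0$, uniformly for $m\ge1$ and integers $|y|\le(1-\delta)m$,
$$\mathbb P(S_m=y)\ge \frac{c}{\sqrt m}e^{-mI_S(y/m)},\qquad \mathbb P(W_m=y)\ge \frac c{\sqrt m}e^{-mI_W(y/m)}. \tag{6}$$
The last bound requires $y\equiv m \pmod 2$.

By the cycle lemma, the number of sequences of $m\ge1$ plane trees with $(N-m)/2$ edges in total is
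$$F(m,N)=\frac mN\,2^N\,\mathbb P(W_N=m). \tag{7}$$

## 3. An upper bound for the label process

The next proof uses a marked version of the scheme decomposition of [7].

**Lemma 4.** *Fix $k\ge3$ and $\delta,B>0$. Let $0=i_0<\dots<i_k=2n$ and $N_j=i_j-i_{j-1}$, and assume that $N_2,\dots,N_k\ge\delta n$. If all $|\beta_j|\le B$, then*
$$\mathbb E\exp\Big(\frac12\sum_{j=1}^k\beta_j(\ell_{i_j}-\ell_{i_{j-1}})\Big)\le C\prod_{j=1}^k\Big[\cosh\big(\gamma(\beta_j)+N_j^{-1/2}\big)\Big]^{N_j},$$
*where $C$ depends only on $g,k,\delta,B$.*

**Proof.** *Decomposition.* Attach a new pendant edge, called a leg, in each of the corners $i_0,\dots,i_{k-1}$. Give each leg label increment zero. Repeatedly delete all leaves other than the tips of the legs, and call the result the skeleton.

Suppressing the vertices of degree two gives a one-face map $\mathfrak s$ of genus $g$, rooted at the first leg. It has $k$ leaves, and its other vertices have degree at least three. By Euler's formula it has $E\le6g+2k-3$ edges. So there are finitely many possible $\mathfrak s$, and we fix one.

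An edge $e$ of $\mathfrak s$ represents a path containing $m_e\ge0$ edges of $U$; legs are not counted. The leaves cut the contour into $k$ sectors. Let $\sigma_j$ be the sum of $m_e$ over the edge-sides in sector $j$.

The unlabelled map is recovered by grafting $\sigma_j+1$ plane trees in sector $j$, for each $j$. The number of choices in sector $j$ is $F(\sigma_j+1,N_j+1)$.

*Sum over labels.* Let the two sides of $e$ lie in sectors $j$ and $j'$. By orientability, the contour traverses them in opposite directions. Let $Y_e$ be the label increment along the first of them, and put $\beta_e=(\beta_j-\beta_{j'})/2$. The exponent in the lemma equals $\sum_e\beta_eY_e$.

Fix a spanning tree of $\mathfrak s$. The increments $Y_e$ on the $2g$ edges outside it are determined by those on the tree. By (5), the sum of $\exp(\sum_e\beta_eY_e)$ over all labellings is at most
$$C\,3^n\prod_eM(\beta_e)^{m_e}\prod_{e\notin\text{tree}}(1+m_e)^{-1/2}.$$
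Write $\gamma_j=\gamma(\beta_j)$. Since $M$ is even and log-convex, $M(\beta_e)\le e^{\gamma_j+\gamma_{j'}}$. Hence $\prod_eM(\beta_e)^{m_e}\le\prod_je^{\gamma_j\sigma_j}$.

*Sum over trees.* Apply (7), and then (5) with parameter $\gamma_j'=\gamma_j+N_j^{-1/2}$. This gives
$$\begin{aligned}F(\sigma_j+1,N_j+1)\,e^{\gamma_j\sigma_j}&\le C\,(2\cosh\gamma'_j)^{N_j}\,\frac{\sigma_j+1}{N_j^{3/2}}\,e^{-(\sigma_j+1)/\sqrt{N_j}}\\&\le C\,(2\cosh\gamma'_j)^{N_j}\,N_j^{-1}\,e^{-\sigma_j/(2\sqrt{N_j})}.\end{aligned}$$

*Sum over lengths.* It remains to bound
$$\prod_jN_j^{-1}\ \sum_{(m_e)}\ \prod_je^{-\sigma_j/(2\sqrt{N_j})}\prod_{e\notin\text{tree}}(1+m_e)^{-1/2}.$$
The sum factorizes over the edges of $\mathfrak s$.

- The two leaf edges bounding sector $1$ are distinct, because $k\ge3$. They belong to the spanning tree, and each contributes at most $C\sqrt{N_1}$.
- Every other tree edge contributes at most $Cn^{1/2}$.
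- Each of the $2g$ remaining edges contributes at most $Cn^{1/4}$.

The display is therefore at most
$$C\,n^{-(k-1)}\,n^{(E-2-g)/2}\le C\,n^{(5g-3)/2}.$$
Since $3^n\prod_j2^{N_j}=12^n$, dividing by (4) proves the lemma. ∎

For $z\in\mathcal C$, define the energy
$$\mathcal E(z)=\int_0^1\Psi\big(\dot z(t)/2\big)\,dt$$
if $z$ is absolutely continuous, and $\mathcal E(z)=\infty$ otherwise.

**Proposition 5.** *The level sets of $\mathcal E$ are compact. For every closed $\mathcal F\subset\mathcal C$,*
$$\limsup_n v^{-1}\log\mathbb P(z_n\in \mathcal F)\le-\inf_{\mathcal F}\mathcal E.$$

**Proof.** *Level sets.* Write $\Delta_jz=z(j/k)-z((j-1)/k)$. We have
$$\mathcal E(z)=\sup_{k\ge3}\frac1k\sum_{j=1}^k\Psi\Big(\frac{k\Delta_jz}2\Big)=\sup_{k\ge3}\ \sup_{\theta\in\mathbb R^k}\sum_{j=1}^k\Big(\frac{\theta_j\Delta_jz}2-\frac{\Lambda(\theta_j)}k\Big). \tag{8}$$
Indeed, Jensen's inequality bounds the supremum by $\mathcal E(z)$. Conversely, suppose the supremum is finite. Since $\Psi$ is superlinear, the dyadic difference quotients of $z$ form a uniformly integrable martingale. So $z$ is absolutely continuous, and Fatou's lemma gives the reverse inequality.

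By (8), $\mathcal E$ is lower semicontinuous. Superlinearity makes its level sets equicontinuous, hence compact.

*Exponential tightness.* The uniform law on $\mathcal U_n$ is invariant under moving the root along the contour and shifting the labels. Lemma 4, with $k=3$ and $\beta_2=\beta_3=0$, therefore gives
$$\mathbb E\,e^{\beta(\ell_{i+N}-\ell_i)/2}\le Ce^{N\beta^4/16}\qquad(1\le N\le n,\ |\beta|\le1).$$
Taking $\beta=\pm(y/N)^{1/3}$ yields
$$\mathbb P(|\ell_{i+N}-\ell_i|\ge y)\le C\exp(-cy^{4/3}N^{-1/3})$$
for $y\le N$. For $y>N$ the probability is zero.

Put $Z_n=v^{3/4}z_n$, so that $Z_n(i/2n)=n^{-1/4}\ell_i$. Since the label steps are bounded by $1$, interpolation gives, for all $s,t$,
$$\mathbb P\big(|Z_n(s)-Z_n(t)|>y|s-t|^{1/4}\big)\le Ce^{-cy^{4/3}}.$$
For $y\ge1$, the probability that some dyadic increment of some generation $j$ exceeds $y2^{-j/8}$ in absolute value is at most
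$$C\sum_j2^j\exp(-cy^{4/3}2^{j/6})\le C'e^{-c'y^{4/3}}.$$
By chaining, the $\frac18$-Hölder seminorm of $z_n$ exceeds $A$ with probability at most $Ce^{-cA^{4/3}v}$. This proves exponential tightness.

*Local bound.* Fix $k$ and $\theta$. Apply Lemma 4 with $i_j=\lfloor2nj/k\rfloor$ and $\beta_j=\theta_jv/r=\theta_j(v/n)^{1/4}$. Rounding the times changes the exponent by $O(1)$. In both regimes,
$$N_j\log\cosh\big(\gamma(\beta_j)+N_j^{-1/2}\big)=v\,\Lambda(\theta_j)/k+o(v).$$
Markov's inequality and (8) now give, for every $z\in\mathcal C$,
$$\lim_{\delta\downarrow0}\limsup_nv^{-1}\log\mathbb P(\|z_n-z\|<\delta)\le-\mathcal E(z).$$
Finite covers give the upper bound for compact sets. Exponential tightness extends it to closed sets. ∎

## 4. From the label function to the geometry

This section is deterministic. The first lemma follows the compactness argument of [14].

**Lemma 6.** *Let $U_n\in\mathcal U_n$ be given along a subsequence, with $z_n\to z$. Along a further subsequence, the functions*
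$$D_n(s,t)=r^{-1}d_Q\big(u_{\lfloor2ns\rfloor},u_{\lfloor2nt\rfloor}\big)$$
*converge uniformly to a continuous pseudometric $D\le d_z$.*

*Let $\pi:[0,1]\to X=[0,1]/\{D=0\}$ be the projection and let $\mu=\pi_*\mathrm{Leb}$. Then $X$ is geodesic, and $X_n\to(X,\mu)$ in $\mathbb M$ along this subsequence.*

**Proof.** By (3), $D_n\le d_z+o(1)$ uniformly. By the triangle inequality, the $D_n$ are asymptotically equicontinuous. The Arzelà–Ascoli argument gives $D$.

The pairs $(u_{\lfloor2nt\rfloor},\pi(t))$ define a correspondence whose distortion tends to zero. The vertex $u_*$ can be added to it at cost $O(1/r)$. The same pairs couple $\mu$ with $\nu_n=\frac1{2n}\sum_{i<2n}\delta_{u_i}$.

It remains to compare $\nu_n$ with the uniform measure. Each edge of $U_n$ gives $\nu_n$-mass $1/(2n)$ to each of its ends. Choose a rooted spanning tree of $U_n$. For each edge of this tree, move the mass at its parent end to its child end. By (3), mass moves a $d_Q$-distance of at most $3$. The resulting measure is within $O(1/n)$ of the uniform measure in total variation.

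This proves GHP convergence. The limit is geodesic because $X_n$ is within distance $1/r$ of a metric graph. ∎

**Proposition 7.** *Every limit in Lemma 6 satisfies $J(X,\mu)\le\mathcal E(z)$.*

**Proof.** We may assume $\mathcal E(z)<\infty$.

*Step 1: length.* For $s<t$ we have $D(s,t)\le\int_s^t|\dot z|$. The length of a curve equals the integral of its multiplicity against Hausdorff measure [11, 2.10.13]. Hence, for Borel $B\subset[0,1]$,
$$\int_X\#\big(B\cap\pi^{-1}(x)\big)\,\lambda(dx)\le\int_B|\dot z|\,dt. \tag{9}$$
Let $B_0$ consist of $0$, $1$, and the times at which $\dot z$ vanishes or does not exist. By (9), $\lambda(\pi(B_0))=0$.

A time $t\notin B_0$ is an endpoint of a component of $\{z>z(t)\}$ on the circle. The other endpoint $t'$ differs from $t$, because $z<z(t)$ just on the other side of $t$. Also $d_z(t,t')=0$, so $\pi(t)=\pi(t')$.

Thus $\lambda$-almost every point of $X$ has at least two preimages. By (9),
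$$\lambda\le\pi_*\big(\tfrac12|\dot z|\,dt\big). \tag{10}$$
In particular $L(X)<\infty$.

*Step 2: mass.* Let $\beta:X\to[0,\infty)$ be a Borel function with finitely many values. Reset it to zero on a $\lambda$-null set that carries the singular part of $\mu$. By (10),
$$\begin{aligned}\int\big(\beta-q\Lambda(\beta)\big)\,d\lambda&=\int\beta\,d\lambda-\int\Lambda(\beta)\,d\mu\\&\le\int_0^1\Big(\beta(\pi(t))\frac{|\dot z(t)|}2-\Lambda\big(\beta(\pi(t))\big)\Big)dt\ \le\ \mathcal E(z).\end{aligned}$$
Enumerate the nonnegative rationals, starting with $0$. Choose $\beta(x)$ to maximize $\beta-q(x)\Lambda(\beta)$ among the first $m$ of them, and let $m\to\infty$. Monotone convergence gives $\int\phi(q)\,d\lambda\le\mathcal E(z)$.

*Step 3: topology.* Let $\Gamma\subset X$ be an embedded finite connected graph of cycle rank $b$. We show that $b\le g$, using the familiar device of lifting loops from a Gromov–Hausdorff limit (compare [20]).

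Since $L(X)<\infty$, the space $X$ has topological dimension at most one [12, Ch. VII]. Kuratowski's extension theorem [13, §53] says that a continuous map from a closed subset of such a space into a path-connected, locally path-connected compact metric space extends to the whole space. So there is a retraction $\varrho:X\to\Gamma$.

Give $\Gamma$ an auxiliary path metric in which all edges have length one. The map $\varrho$ is uniformly continuous for this metric. Choose $o(1)$-isometries $\varphi_n:X_n\to X$.

For large $n$, the map $\varrho\circ\varphi_n$ sends adjacent vertices to points at distance less than $1/100$. Extend it over the edges by shortest paths. Each face boundary then goes to a loop of length less than one, which is contractible. The map therefore extends to a continuous map $h_n:\Sigma_g\to\Gamma$.

Take a loop in $\Gamma$ and cut it into small arcs with successive endpoints $x_i$. Choose vertices $w_i$ with $\varphi_n(w_i)\to x_i$, and join successive $w_i$ by geodesics of the quadrangulation. The map $\varphi_n$ sends the vertices of the $i$-th geodesic to within $d_X(x_i,x_{i+1})+o(1)$ of $x_i$.

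If the arcs are small enough and $n$ is large, then the $i$-th arc and the $h_n$-image of the $i$-th geodesic both lie within auxiliary distance $1/10$ of $x_i$. The image loop is therefore homotopic to the given one. Applying this to a basis of cycles shows that $h_n$ is surjective on first homology for large $n$.

Hence $h_n^*$ embeds $H^1(\Gamma;\mathbb R)\cong\mathbb R^b$ into $H^1(\Sigma_g;\mathbb R)$. Cup products vanish on the image, since $H^2(\Gamma;\mathbb R)=0$. The image is thus an isotropic subspace of a symplectic space of dimension $2g$, so $b\le g$.

We conclude that $X\in\mathbb G_g$, and Step 2 completes the proof. ∎

## 5. The lower bound

We prove that for every open $O\subset\mathbb M$,
$$\liminf_nv^{-1}\log\mathbb P(X_n\in O)\ge-\inf_OJ. \tag{11}$$

### 5.1 Reduction to finite graphs

Call $(G,\mu)$ *elementary* if the following hold.

- $G$ is a finite connected metric graph with at least one edge and cycle rank at most $g$.
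- Each edge $e$, of length $y_e$, carries a uniformly spread mass $a_e>0$, and $\sum_e a_e=1$.
- In regime (L), $y_e<a_e$ for every $e$.

In that case $J(G,\mu)=\sum_ea_e\Psi(y_e/a_e)$.

**Lemma 8.** *If $J(X,\mu)<\infty$, there are elementary spaces $(G_j,\mu_j)\to(X,\mu)$ with $\limsup_j J(G_j,\mu_j)\le J(X,\mu)$.*

**Proof.** If $X$ is a point, use short segments. Otherwise, take an embedded finite connected graph $\Gamma_0\subset X$ of maximal cycle rank, and a dense sequence $(x_j)$. Obtain $\Gamma_j$ from $\Gamma_{j-1}$ by adding a geodesic from $x_j$ to a nearest point of $\Gamma_{j-1}$. Then $\Gamma_j\to X$ in Hausdorff distance.

Every geodesic between points of $\Gamma_j$ stays in $\Gamma_j$. Otherwise one of its subarcs would meet $\Gamma_j$ only at its two ends, and adding that subarc would increase the cycle rank. So $\Gamma_j$, with the induced distance, is a finite metric graph.

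Push $\mu$ to $\Gamma_j$ by a Borel nearest-point projection. Subdivide $\Gamma_j$ into edges of length at most $1/j$. Assign the mass of each vertex to an incident edge, and spread the total mass $a_e$ of each edge uniformly over it. These spaces converge to $(X,\mu)$.

We have $a_e\ge\int_eq\,d\lambda$. By monotonicity and convexity of $\phi$,
$$y_e\,\phi(a_e/y_e)\le\int_e\phi(q)\,d\lambda.$$
So the rate is at most $J(X,\mu)$. Finiteness forces $a_e>0$, and also $y_e\le a_e$ in (L). Finally, multiply all distances by $1-1/j$. This makes the last inequality strict and does not increase the rate. ∎

### 5.2 A one-face map adapted to a graph

Let $(G,\mu)$ be elementary. Choose a vertex $\rho$ and put $f=d_G(\rho,\cdot)$. Subdivide the edges at the interior maxima of $f$. Then $f$ maps each edge isometrically onto an interval.

We construct a one-face map $\mathfrak s$ of genus $g$ and a projection $p:\mathfrak s\to G$. An edge of $\mathfrak s$ is called *null* if $p$ collapses it to a vertex.

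1. At each vertex $x\ne\rho$, keep one edge that descends from $x$ with respect to $f$. Detach every other descending edge from $x$, giving it its own new upper endpoint $x'$. The result is a tree $T$ with height function $f$. The graph $G$ is recovered by identifying $b\le g$ pairs $(x,x')$.

2. Add $g-b$ pairs $(\rho,\rho)$ to this list. For each of the $g$ pairs, attach a pendant null edge at each of its two members. Attach one more pendant null edge at $\rho$, whose tip will be the root. Embed this tree in the sphere.

3. For each pair, draw a small loop at each of its two tips. Remove the two open discs bounded by these loops, and glue the loops together, tip to tip, keeping the surface orientable. This adds a handle, and the unique face remains a disc. Declare the glued loop null.

4. Attach a pendant null edge at each vertex of degree two. Split each vertex of degree at least four into vertices of degree three joined by null edges, respecting the cyclic order.

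The resulting map $\mathfrak s$ has one face and genus $g$. It is rooted at a leaf, and all its degrees are $1$ or $3$. If it has $k$ leaves, $E$ edges and $V$ vertices, then
$$E=6g+2k-3,\qquad V-1=E-2g. \tag{12}$$
Each edge of $G$ is the image of exactly one edge of $\mathfrak s$. The preimage of each vertex of $G$ is connected. After deleting the null steps, the contour of $\mathfrak s$ is the contour of $T$.

Fix a small $\eta>0$. Multiply the masses of the edges of $G$ by $1-\eta$, and share the mass $\eta$ equally among the null edges. From now on, $a_e>0$ denotes these new weights, and $y_e=0$ for null edges. In (L) we still have $y_e<a_e$.

Run along the contour of $\mathfrak s$, spending time $a_e/2$ on each side of $e$, at constant speed. Let $\omega:[0,1]\to G$ be the projected path. Put $z=f\circ\omega$ and $\mu^\eta=\omega_*\mathrm{Leb}$. Then
$$\mathcal E(z)=\sum_ea_e\Psi(y_e/a_e).$$
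As $\eta\to0$, we have $\mu^\eta\to\mu$ and $\mathcal E(z)\to J(G,\mu)$.

The function $z$ is a contour function of $T$ with pauses, so $d_z$ gives distances in $T$. Consequently
$$\begin{gathered}d_G(\omega(s),\omega(t))\le d_z(s,t),\\ d_z(s,t)=0\quad\text{if }\omega(s)=\omega(t)\text{ is interior to an edge.}\end{gathered} \tag{13}$$

### 5.3 Counting

An *expansion* of $\mathfrak s$ is obtained as follows. Replace each edge $e$ by a path of $m_e\ge1$ edges, graft a plane tree in every corner, and choose an admissible labelling.

Each side $\alpha$ of an edge $e$ then corresponds to a block of $N_\alpha$ consecutive contour steps. The block consists of the $m_e$ steps along the path, each preceded by the contour of one grafted tree. We root the map at the start of the first block.

Let $A_n\subset\mathcal U_n$ be the set of maps that arise from an expansion satisfying
$$|N_\alpha-a_en|\le nv^{-1/2},\qquad|\ell(u)-rf(p(u))|\le n^{1/4} \tag{14}$$
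for every side $\alpha$ of every edge $e$, and every vertex $u$ of $\mathfrak s$.

**Lemma 9.** *For every $\epsilon>0$,*
$$\liminf_nv^{-1}\log\mathbb P\big(A_n\cap\{\|z_n-z\|<\epsilon\}\big)\ge-\mathcal E(z).$$

**Proof.** *The probability of $A_n$.* Put $h=\sqrt{nv}$. Fix numbers $\tau_e>0$, with $y_e<\tau_e<a_e$ in (L). We count the expansions with $n$ edges that satisfy (14) and $|m_e-\tau_eh|\le\sqrt n$. For large $n$ there are at least

- $cn^{(E-2g)/4}$ choices for the labels of the vertices of $\mathfrak s$;
- $cn^{E/2}$ choices for $(m_e)$;
- $c(nv^{-1/2})^{2E-1}$ choices for $(N_\alpha)$, subject to $N_\alpha\equiv m_e\pmod 2$ and $\sum_\alpha N_\alpha=2n$.

The parity conditions are compatible with the sum because each edge has two sides.

Given these data, let $Y_e$ be the label increment along $e$. By (7), the number of expansions is
$$12^n\prod_e\Big[\mathbb P(S_{m_e}=Y_e)\prod_{\alpha\text{ side of }e}\frac{m_e}{N_\alpha}\,\mathbb P(W_{N_\alpha}=m_e)\Big].$$
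Uniformly over the data, $|Y_e|=(y_e+o(1))r$, $m_e\sim\tau_eh$ and $N_\alpha\sim a_en$. Also $r^2/h=h^2/n=v$. By (6), the last display is at least
$$12^n\,n^{-E/4-2E}\exp\Big(-v\sum_eK_e(\tau_e)-o(v)\Big).$$
Here constants and powers of $v$ are absorbed in $e^{-o(v)}$, and
$$K_e(\tau)=\begin{cases}\dfrac{3y_e^2}{4\tau}+\dfrac{\tau^2}{a_e}&\text{in (M)},\\[2mm] \tau I_S(y_e/\tau)+2a_eI_W(\tau/a_e)&\text{in (L)}.\end{cases}$$

A given element of $\mathcal U_n$ arises from at most $(2n)^{k-1}$ expansions. Indeed, once the $k-1$ non-root leaves of $\mathfrak s$ are located, pruning recovers the decomposition. By (12), the total power of $n$ is
$$\frac{E-2g}4+\frac E2+(2E-1)-\frac E4-2E-(k-1)=\frac{5g-3}2.$$
This is exactly the power in (4). Therefore
$$\liminf_n v^{-1}\log\mathbb P(A_n)\ge-\sum_eK_e(\tau_e).$$

*Optimization.* We check that $\inf_\tau K_e(\tau)\le a_e\Psi(y_e/a_e)$. If $y_e=0$, let $\tau\downarrow0$. Now suppose $y_e>0$. In (M), the choice $\tau^3=3a_ey_e^2/8$ gives equality.

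In (L), choose $\beta>0$ with $\Lambda'(\beta)=y_e/a_e$, and set $\gamma=\gamma(\beta)$ and $\tau=a_e\tanh\gamma$. Since $\Lambda'=(M'/M)\tanh\gamma$, we have $y_e/\tau=M'(\beta)/M(\beta)$. So $y_e<\tau<a_e$, and
$$K_e(\tau)=(\beta y_e-2\gamma\tau)+(2\gamma\tau-2a_e\log\cosh\gamma)=\beta y_e-a_e\Lambda(\beta)=a_e\Psi(y_e/a_e).$$
We have proved
$$\liminf_nv^{-1}\log\mathbb P(A_n)\ge-\mathcal E(z). \tag{15}$$

*The labels follow $z$.* Let $t_i$ be the times at which the contour of $\mathfrak s$ visits a vertex. For $\delta\ge0$, let $\mathcal F_\delta$ be the closed set of $w\in\mathcal C$ such that

- $\|w-z\|\ge\epsilon$, and
- for each $i$, there is $t$ with $|t-t_i|\le\delta$ and $|w(t)-z(t_i)|\le\delta$.

The function $z$ is linear between consecutive $t_i$. By strict convexity of $\Psi$, it is the unique minimizer of $\mathcal E$ among functions with the same values at the $t_i$. So $\mathcal F_0$ is disjoint from the compact set $\{\mathcal E\le\mathcal E(z)\}$.

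The sets $\mathcal F_\delta$ decrease to $\mathcal F_0$ as $\delta\downarrow0$. Hence some $\mathcal F_\delta$ with $\delta>0$ is also disjoint from that compact set, and then $\inf_{\mathcal F_\delta}\mathcal E>\mathcal E(z)$.

By (14), for large $n$ the event $A_n\cap\{\|z_n-z\|\ge\epsilon\}$ implies $z_n\in \mathcal F_\delta$. By Proposition 5 and (15), its probability is $o(\mathbb P(A_n))$. ∎

### 5.4 The constructed quadrangulations have the right metric

**Lemma 10.** *If $U_n\in A_n$ and $z_n\to z$ along a subsequence, then $X_n\to(G,\mu^\eta)$ along that subsequence.*

**Proof.** Fix an expansion satisfying (14) for each $U_n$. It suffices to show that every limit $D$ in Lemma 6 satisfies $D(s,t)=d_G(\omega(s),\omega(t))$.

*Upper bound on $D$.* The rescaled starting times of the blocks converge to the times $t_i$. So $D(t_i,t_j)=0$ whenever $t_i$ and $t_j$ are visits to the same vertex of $\mathfrak s$. Since $D\le d_z$, the pseudometric $D$ also vanishes along each null side.

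The preimages under $p$ of vertices of $G$ are connected. Hence $D(s,t)=0$ whenever $\omega(s)=\omega(t)$ is a vertex. By (13), the same holds at interior points of edges.

Thus $D$ descends to a pseudometric on $G$. Since $D\le d_z$, it is at most arclength along each edge. It is therefore at most $d_G$.

*A projection to $G$.* Put $\omega_i=\omega(i/2n)$. All error terms below are uniform in the corners. By (2) and $\min z=0$,
$$f(\omega_i)=\ell_i/r+o(1)=r^{-1}d_Q(u_*,u_i)+o(1). \tag{16}$$

First we show that $u_i=u_j$ implies $d_G(\omega_i,\omega_j)=o(1)$. If corner $i$ lies in the block of a side of $e$, then $\omega_i$ is within $o(1)$ of $p(e)$, by (14). The function $f$ is an isometry on $p(e)$. So the label $\ell_i$ determines $\omega_i$ up to $o(1)$. This settles the case where the two corners belong to sides of the same edge.

Otherwise their common vertex is a vertex $u$ of $\mathfrak s$, incident to both edges. Its rescaled label is $f(p(u))+o(1)$. So both $\omega_i$ and $\omega_j$ are within $o(1)$ of $p(u)$.

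Next, if corner $j$ is the successor of corner $i$, then $d_{z_n}(i/2n,j/2n)=1/r$. By (13), $d_G(\omega_i,\omega_j)=o(1)$. If the successor of $i$ is $u_*$, then (16) gives $d_G(\omega_i,\rho)=o(1)$.

Define $P(u)=\omega_i$ for an arbitrary corner $i$ of $u$, and $P(u_*)=\rho$. We have shown that $P$ sends adjacent vertices of the quadrangulation to points at distance $o(1)$.

*Lower bound on $D$.* Consider a path of $K$ edges in the quadrangulation, and let $x_0,\dots,x_K$ be its image under $P$. By the preceding paragraph and (16), there is $\epsilon_n\to0$, independent of the path, such that
$$d_G(x_i,x_{i+1})\le\epsilon_n,\qquad|f(x_i)-f(x_j)|\le|i-j|/r+\epsilon_n.$$
Call a point *near* a vertex of $G$ if it is within distance $\epsilon_n$ of it. Partition $\{0,\dots,K\}$ greedily into intervals of two kinds.

- If the first unused point is near a vertex $w$, continue up to the last point of the whole sequence that is near $w$.
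- Otherwise, continue for as long as the points are near no vertex.

Each vertex $w$ is used at most once, so there are at most $2|V(G)|+1$ intervals.

The ends of an interval of the first kind are at distance at most $2\epsilon_n$. An interval $[i,j]$ of the second kind stays inside one edge of $G$. Its ends are therefore at distance $|f(x_i)-f(x_j)|\le(j-i)/r+\epsilon_n$.

Summing over the intervals and the steps between them gives
$$d_G(x_0,x_K)\le K/r+C\epsilon_n.$$
Applying this to geodesics yields $d_G(\omega(s),\omega(t))\le D(s,t)$. ∎

**Proof of (11).** Suppose that $O$ contains $(G,\mu^\eta)$. There is $\epsilon>0$ such that, for all large $n$,
$$A_n\cap\{\|z_n-z\|<\epsilon\}\subset\{X_n\in O\}.$$
Otherwise a diagonal sequence would contradict Lemma 10. Lemma 9 then gives $\liminf_n v^{-1}\log\mathbb P(X_n\in O)\ge-\mathcal E(z)$.

Letting $\eta\to0$ gives the bound $-J(G,\mu)$ for every elementary $(G,\mu)\in O$. Lemma 8 completes the proof. ∎

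## 6. Proofs of the main results

**Proof of Theorem 2.** The lower bound is (11). For $a\ge0$, let $\mathcal K_a=\{\mathcal E\le a\}$. Proposition 5 gives, for every $\delta>0$,
$$\limsup_nv^{-1}\log\mathbb P\big(\operatorname{dist}(z_n,\mathcal K_a)\ge\delta\big)<-a. \tag{17}$$

*Upper bound.* Let $\mathcal F\subset\mathbb M$ be closed, and let $0\le a<\inf_{\mathcal F}J$. We claim that for some $\delta>0$ and all large $n$, the event $X_n\in \mathcal F$ implies $\operatorname{dist}(z_n,\mathcal K_a)\ge\delta$.

If not, there are maps along a subsequence with $X_n\in \mathcal F$ and $z_n\to z\in\mathcal K_a$. Lemma 6 and Proposition 7 then produce a point of $\mathcal F$ with $J\le a$, a contradiction. The claim and (17) give the upper bound.

*Goodness.* Let $Y_j\in\mathbb M$ satisfy $J(Y_j)\le a$. Comparing (11) with (17), we find $n_j\to\infty$ and maps in $\mathcal U_{n_j}$ such that
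$$d_{\rm GHP}(X_{n_j},Y_j)<1/j,\qquad\operatorname{dist}(z_{n_j},\mathcal K_a)<1/j.$$
By Lemma 6 and Proposition 7, a subsequence of $(Y_j)$ converges to a point with $J\le a$. So the level sets of $J$ are compact.

*Forgetting the measure.* Apply the contraction principle to $(X,\mu)\mapsto X$. A point has rate zero. If $X\in\mathbb G_g$ has length $L>0$, Jensen's inequality and the monotonicity of $\phi$ give
$$J(X,\mu)\ge L\,\phi(1/L)=\Psi(L). \tag{18}$$
Equality holds for $\mu=\lambda/L$. When $\Psi(L)<\infty$, it holds only for this measure. ∎

**Proof of Theorem 1.** It suffices to treat an arbitrary sequence $\varepsilon_j\to0$. By (1) and Skorokhod's representation theorem, we can choose increasing integers $n_j$ and couplings such that, with
$$r_{n_j}=\varepsilon_j^{-1}(8n_j/9)^{1/4},$$
we have $r_{n_j}\le\sqrt{n_j}$ and
$$\mathbb P\big(d_{\rm GHP}(X_{n_j},\,\varepsilon_j\cdot\mathbf B_g)>1/j\big)\le\exp(-\varepsilon_j^{-2}).$$
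Set $r_n=\sqrt n$ for all other $n$. The sequence $(r_n)$ is in regime (M), and $v_{n_j}=(8/9)^{1/3}\varepsilon_j^{-4/3}$.

The two coupled sequences are exponentially equivalent at this speed. They therefore satisfy the same LDP [10, Theorem 4.2.13]. The constant is $(8/9)^{1/3}\cdot\frac14 3^{5/3}=\frac32$. ∎

**Proof of Corollary 3.** The functional $\operatorname{sep}_k$ is continuous on $\mathbb M$. Suppose that $X\in\mathbb G_g$ contains $k$ points at mutual distance at least $x$. From each of them, draw a geodesic of length $x/2$. These geodesics can meet only at their far endpoints, so $L(X)\ge kx/2$.

If equality holds, these geodesics cover $X$, because every nonempty open subset of $X$ has positive length. By connectedness, their far endpoints then all coincide.

By (18), the star with normalized length measure is thus the unique minimizer of $J$ on $\{\operatorname{sep}_k\ge x\}$, and its rate is $\Psi(kx/2)$. Slightly larger stars show that the infimum over $\{\operatorname{sep}_k>x\}$ is the same. This gives the tail asymptotics.

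Since $J$ is good, removing an open neighbourhood of the minimizer strictly increases the infimum. This gives the conditional convergence. The Brownian statements follow in the same way from Theorem 1. ∎
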